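\documentclass[10pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{ass}{Assumption}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{exa}{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cum}{\operatorname{cum}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ul}{\underline}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\OLS}{\mathrm{OLS}}
\newcommand{\WLS}{\mathrm{WLS}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\dto}{\stackrel{d}{\to}}

\title{\textsc{\large A Short Proof of the Asymptotic Theory of the EM Estimator\\ in Large Approximate Dynamic Factor Models}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

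\begin{abstract}
We give a short, self-contained proof of the main result of Barigozzi and Luciani on the Expectation Maximization (EM) estimator of a dynamic factor model with $n$ series and $T$ periods: (i) the loadings are $\sqrt T$-consistent, asymptotically normal and equivalent to the Quasi Maximum Likelihood estimator; (ii) the smoothed factors are $\sqrt n$-consistent, asymptotically normal and equivalent to Weighted Least Squares. The proof analyses a single EM iteration and treats Principal Components and Quasi Maximum Likelihood as fixed points of that iteration. It removes the logarithms from the rates and needs no linearity of conditional means. The printed statement requires amendments to its centering and to two dependence conditions, and we show why.

\medskip\noindent\textit{Keywords:} Approximate Dynamic Factor Model; EM Algorithm; Kalman Smoother; Alternating Least Squares.
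\end{abstract}

\section{Introduction}

Dynamic factor models are a standard device for extracting a few common signals from a large panel of time series. In their basic form,
\begin{equation}\label{eq:model}
x_{it}=\lambda_i'F_t+\xi_{it},\qquad F_t=AF_{t-1}+v_t,\qquad i=1,\dots,n,\quad t=1,\dots,T,
\end{equation}
where the factors $F_t$ and the loadings $\lambda_i$ have dimension $r$, and the idiosyncratic terms $\xi_{it}$ may be weakly correlated across series and dates. The model is commonly fitted by the Expectation Maximization (EM) algorithm. One starts from Principal Components (PC) and alternates a Kalman smoother with least squares updates, ignoring the idiosyncratic correlations.

The distribution theory of this procedure is due to Barigozzi and Luciani \cite{BL}, hereafter BL. Their main result consists of their Propositions 2 and 3, together with the equivalence to Quasi Maximum Likelihood (QML) announced in their abstract and the efficiency comparison in their Proposition 6. Their argument goes from the EM iterate to a local maximum of the likelihood, then to the global maximum, to the maximum of a static likelihood, to PC, and finally to Ordinary Least Squares (OLS). It takes some sixty lemmas and imports the asymptotic theory of PC and of static QML.

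Our proof has five lemmas and imports no result on factor models. It rests on three observations. First, the smoother solves one banded linear system, from which its $O(1/n)$ distance to Weighted Least Squares (WLS) can be read off. No Kalman recursion is needed. Second, an EM iteration is therefore a pair of regressions, and this pair contracts the error in the factors once the direction of a change of basis is removed. The EM iterates are handled by induction, with no reference to the likelihood. Third, PC and QML are fixed points of the same pair of regressions, so one bound serves all three estimators.

The printed statement of BL has to be amended in three places, and it is the amended statement that we prove.
\begin{enumerate}
\item Their Assumption 2(d) bounds uncentered fourth moments, and no array with positive variances satisfies it. We use the centered version, which is formally weaker (Remark \ref{rem:ass}).
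\item Their propositions center the estimators at parameters normalized in population. With that centering, the limit laws and the rate for the factors fail even for i.i.d.\ Gaussian data (Example \ref{ex:center}). We center at the same parameters normalized in the sample, as BL do in their simulations.
\item For the factors at a \emph{given date}, we take their mixing condition to hold for pairs of series. Their proofs use it in this way, and the result is false under mixing of single series (Example \ref{ex:mix}). None of our other results needs this reading.
\end{enumerate}
We add no restriction on the relative size of $n$ and $T$. In the efficiency comparison, ``positive definite'' has to become ``positive semidefinite'', and we give the exact difference.

Section \ref{sec:lit} discusses earlier work. Section \ref{sec:est} defines the estimators and Section \ref{sec:ass} lists the assumptions. Sections \ref{sec:asy} and \ref{sec:eff} state the results, and Section \ref{sec:conc} concludes. The proofs are in the Appendix.

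\section{Related literature}\label{sec:lit}

The algorithm is that of \cite{DLR,SS}. For large panels, Doz, Giannone and Reichlin \cite{DGR11,DGR12} proved consistency of the smoothed factors. Distribution theory for the static model was obtained in \cite{Bai} for PC, in \cite{BT} for feasible generalized least squares, and in \cite{BaiLi12,BaiLi16} for QML. The equivalence of PC and static QML is studied in \cite{Bar}. Recent work on the Kalman filter \cite{BFR} treats the parameters as known and refers to BL for the asymptotic distribution. We know of no other proof of the result of BL.

Several of our ingredients are borrowed.
(a) BL expand the iterates directly in their Proposition 1, where this yields rates but no limit law.
(b) Bai and Ng \cite{BN20} simplified the theory of PC by matrix norm bounds and the alternating regressions that PC satisfies. Theirs is the work closest to ours in method.
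(c) The banded form of the smoother is classical; see \cite{CJ}.
(d) Consistency through a trace inequality for low rank matrices is used in \cite{MW}.
(e) Summability of cumulants under mixing is classical \cite{DL}; we include the short proof.
(f) The sample normalization is that of \cite{BN13}, and the matrix $H$ below is that of Jiang, Uematsu and Yamagata \cite{JUY}. Barigozzi and Gersing \cite{BG} show, for PC, that population centering changes the asymptotic variance.

What we add is the bound for one iteration with estimated weights (Lemma \ref{lem:step}) and its joint use for EM, PC and the dynamic QML estimator.

\subsection*{Notation}
The spectral and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. For a matrix or vector $M$ with $m$ rows, $\av M=m^{-1/2}\|M\|_F$. We write the model as $X=F\Lambda'+\Xi$, where $X$ and $\Xi$ are $T\times n$ with columns $x_i$ and $\xi_i$. We set $\sigma_i^2=\E\xi_{it}^2$ and $\Sigma=\operatorname{diag}(\sigma_1^2,\dots,\sigma_n^2)$. Generic parameter values are underlined. A $T\times r$ matrix is identified with the $rT$-vector that stacks its rows. Limits are taken as $\min(n,T)\to\infty$, and $C$ denotes constants that do not depend on $n$, $T$, the series or the date.

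\section{Estimation via the EM algorithm}\label{sec:est}

As in the propositions of BL, $r$ is known, the data have mean zero and the autoregression has order one.

\subsection{E-step and Kalman smoother}
The working model is \eqref{eq:model} with independent Gaussian errors and $F_0\sim\cN(m,P_0)$, where $P_0$ is $0$ or $I_r$. Under this model, minus twice the log density of a factor path $f$ is, up to constants,
\[
(f_1-\ul Am)'(\ul AP_0\ul A'+\ul\Gamma^v)^{-1}(f_1-\ul Am)+\sum_{t=2}^T(f_t-\ul Af_{t-1})'(\ul\Gamma^v)^{-1}(f_t-\ul Af_{t-1})=f'Qf-2q'f .
\]
Here $Q$ is positive definite and block tridiagonal, only the first block of $q$ is nonzero, and
\begin{equation}\label{eq:Q}
\|Q\|\le(1+\|\ul A\|)^2\|(\ul\Gamma^v)^{-1}\|,\qquad \|q\|\le\|\ul A\|\,\|(\ul\Gamma^v)^{-1}\|\,\|m\|.
\end{equation}
With weights $\ul W=\ul\Sigma^{-1}$, define the WLS estimator $F^+$ by
\begin{equation}\label{eq:wls}
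G=\ul\Lambda'\ul W\,\ul\Lambda,\qquad F^+=X\ul W\,\ul\Lambda G^{-1}.
\end{equation}
The Kalman smoother returns the posterior mean $\wh F$ of the path and the blocks $\cP_{ts}$ of its posterior covariance. Completing the square gives
\begin{equation}\label{eq:smooth}
\cP=(I_T\otimes G+Q)^{-1},\qquad (I_T\otimes G+Q)\wh F=(I_T\otimes G)F^++q .
\end{equation}

\subsection{M-step}
Given $(\wh F,\cP)$, let $P=T^{-1}\sum_t\cP_{tt}$. The updates
\begin{equation}\label{eq:M}
\wh\lambda_i=(\wh F'\wh F/T+P)^{-1}\wh F'x_i/T,\qquad \wh\sigma_i^2=\av{x_i-\wh F\wh\lambda_i}^2+\wh\lambda_i'P\wh\lambda_i
\end{equation}
are the minimizer and the minimum of $\lambda\mapsto\av{x_i-\wh F\lambda}^2+\lambda'P\lambda$. With $S_{hl}=T^{-1}\sum_{t\ge2}(\wh F_{t-h}\wh F_{t-l}'+\cP_{t-h,t-l})$, the remaining updates are $\wh A=S_{01}S_{11}^{-1}$ and $\wh\Gamma^v=S_{00}-\wh AS_{10}$. The variances are not truncated. If some $\wh\sigma_i^2$ is zero, so that the E-step is undefined, that series receives weight zero.

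Equations \eqref{eq:wls}--\eqref{eq:M} are preserved by a \emph{change of basis} with an invertible matrix $N$. It sends $(\wh F,\wh\Lambda,Q)$ to $(\wh FN^{-1},\ \wh\Lambda N',\ (I_T\otimes N)Q(I_T\otimes N'))$, transforms $F^+$, $\cP$ and $q$ accordingly, and leaves $\wh\sigma_i^2$ unchanged.

\subsection{Initialization and final estimators}
Call a pair $(\ul F,\ul\Lambda)$ \emph{normalized} if $\ul F'\ul F/T=I_r$, the matrix $\ul\Lambda'\ul\Lambda$ is diagonal with decreasing entries, and the first row of $\ul\Lambda$ is nonnegative. The \emph{PC estimator} is the normalized pair $(\wt F,\wt\Lambda)$ that minimizes $\|X-\ul F\,\ul\Lambda'\|_F$.

Set $(F^{(-1)},\cP^{(-1)})=(\wt F,0)$. For $k\ge0$, the M-step applied to $(F^{(k-1)},\cP^{(k-1)})$ gives the parameters with superscript $(k)$. The E-step at these parameters gives $(F^{(k)},\cP^{(k)})$, with $m$ equal to zero or to the previous smoothed value of $F_0$. The \emph{EM estimator} is $(F^{(k)},\Lambda^{(k)})$ at any data-dependent index $k\ge0$ that is bounded by a fixed constant. This includes the stopping rule of BL.

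For QML, maximize the likelihood $\ell$ of the working model with $F_0=0$. The loadings are unrestricted, as in \eqref{eq:M}. The variances range over $[\ul c,\overline c]$, where $0<\ul c<\inf_i\sigma_i^2$ and $\sup_i\sigma_i^2<\overline c$. The pair $(\ul A,\ul\Gamma^v)$ ranges over a compact set on which $\ul A$ is stable and $\ul\Gamma^v$ is positive definite. A maximum exists because $\ell\to-\infty$ as $\|\ul\Lambda\|\to\infty$. The likelihood does not determine a basis, so the \emph{QML estimator} is defined as the normalized version of the smoothed factors and loadings at any global maximum.

\section{The Large Approximate Dynamic Factor Model}\label{sec:ass}

\subsection{Main assumptions}

\begin{ass}[\textsc{Loadings and factors}]\label{ass:F}
(a) $\sup_i\|\lambda_i\|<\infty$ and $\Lambda'\Lambda/n\to\Sigma_\Lambda$, which is positive definite.
(b) The eigenvalues of $A$ lie inside the unit circle and $F_t=\sum_{j\ge0}A^jv_{t-j}$. The $v_t$ are independent, with mean zero, positive definite covariance $\Gamma^v$, and $\sup_t\E\|v_t\|^p<\infty$ for every $p$. The convention $v_t=0$ for $t\le0$ is also allowed.
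\end{ass}

\begin{ass}[\textsc{Idiosyncratic component}]\label{ass:xi}
The array $\{\xi_{it}\}$ has mean zero and is covariance stationary in $t$. Moreover:
\begin{enumerate}
\item[(a)] $\inf_i\sigma_i^2>0$ and $\sup_{i,t}\E|\xi_{it}|^p<\infty$ for every $p$;
\item[(b)] $|\E\xi_{it}\xi_{js}|\le\rho^{|t-s|}M_{ij}$, with $0\le\rho<1$ and $\sup_i\sum_jM_{ij}<\infty$;
\item[(c)] each series is strongly mixing with coefficients at most $\alpha(g)$, where $g^p\alpha(g)\to0$ for every $p$;
\item[(d)] for all $j\le n$ in the first sum and all $t\le T$ in the second,
\[
\sum_{t,s\le T}\sum_{i,l\le n}|\Cov(\xi_{it}\xi_{jt},\xi_{ls}\xi_{js})|\le CnT,\qquad
\sum_{s\le T}\sum_{i,l\le n}|\Cov(\xi_{is}\xi_{it},\xi_{ls}\xi_{lt})|\le CnT;
\]
\item[(e)] $\Lambda'\Sigma^{-1}\Lambda/n\to\Sigma_{\Lambda\Sigma\Lambda}$, and for each $t$, $n^{-1/2}\sum_i\lambda_i\xi_{it}/\sigma_i^2\dto\cN(0,\Phi)$, where $\Phi$ is the limit of the covariance matrix of this sum.
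\end{enumerate}
\end{ass}

\begin{ass}[\textsc{Independence}]\label{ass:ind}
The arrays $\{v_t\}$ and $\{\xi_{it}\}$ are independent.
\end{ass}

\begin{rem}\label{rem:ass}
These conditions are among those of BL or are weaker. Their tail bounds are replaced by finite moments. We do not need their linearity of $\E[F_t|X]$, their condition on the density of $v_t$, their cross-sectional Bernstein inequality, or their lower bound on the eigenvalues of the idiosyncratic covariance matrix.

Their Assumption 2(d) bounds the fourth moments and the products of second moments separately, so it implies ours by the triangle inequality. However, the terms with $i=l=j$ in their first fourth moment sum already add up to $\E(\sum_t\xi_{jt}^2)^2\ge T^2\sigma_j^4$, which is not $O(nT)$ for all $n,T$. The centered version is satisfied, for instance, by independent arrays.
\end{rem}

\subsection{An additional assumption}
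The next condition is used only for the factors at a given date.

\begin{ass}[\textsc{Pairwise mixing}]\label{ass:pair}
Assumption \ref{ass:xi}(c) holds for every bivariate process $\{(\xi_{it},\xi_{jt})\}$, with the same $\alpha$.
\end{ass}

BL print the univariate condition, but they apply it to the products $\xi_{it}\xi_{jt}$ in their Lemma C.12 and to vectors of series in their Corollary 1. They also identify it with the condition of \cite{FLM}, which requires mixing of the whole panel.

\subsection{Identification conditions}

\begin{ass}[\textsc{Identification}]\label{ass:id}
$\sum_{j\ge0}A^j\Gamma^vA'^j=I_r$, the matrix $\Sigma_\Lambda$ is diagonal with strictly decreasing entries, and the entries of $\lambda_1$ are positive.
\end{ass}

If an entry of $\lambda_1$ is zero, the sign of the corresponding column is not identified, and our results hold up to that sign.

For symmetric $(S_1,S_2)$ near $(I_r,\Sigma_\Lambda)$, let $h(S_1,S_2)=S_1^{-1/2}O$. Here $O$ is the orthogonal matrix of eigenvectors of $S_1^{1/2}S_2S_1^{1/2}$, ordered by decreasing eigenvalue and signed to have a positive diagonal. The eigenvalues are simple, so $h$ is smooth. Up to column signs, $h$ is the only matrix such that $h'S_1h=I_r$ and $h^{-1}S_2h'^{-1}$ is diagonal with decreasing entries. Put
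\[
H=h(F'F/T,\ \Lambda'\Lambda/n),\qquad F^H=FH,\qquad \Lambda^H=\Lambda H'^{-1}.
\]
With probability tending to one, $(F^H,\Lambda^H)$ is the normalized pair with common component $F\Lambda'$. It does not involve $\Xi$ or any estimator. Since $F'F/T=I_r+O_p(T^{-1/2})$ by Lemma \ref{lem:mom}, we have $H\to I_r$ in probability. If $\Lambda'\Lambda$ is diagonal, as BL assume, then
\begin{equation}\label{eq:H}
H=h(I_r,\Lambda'\Lambda/n)+O_p(T^{-1/2})=I_r+O_p(T^{-1/2}).
\end{equation}

\section{Asymptotic properties}\label{sec:asy}

The infeasible benchmarks are $\Lambda^{\OLS}=X'F(F'F)^{-1}$ and $F^{\WLS}=X\Sigma^{-1}\Lambda(\Lambda'\Sigma^{-1}\Lambda)^{-1}$. Computed from $(F^H,\Lambda^H)$ instead, they become $\Lambda^{\OLS}H'^{-1}$ and $F^{\WLS}H$. All approximation errors are of order
\[
\eps=n^{-1}+T^{-1}+n^{-1/4}T^{-1/2},
\]
and the last term is omitted whenever Assumption \ref{ass:pair} is in force.

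\begin{prop}[\textsc{Loadings}]\label{prop:L}
Let $\wh\Lambda$ be the EM, the QML or the PC estimator. Under Assumptions \ref{ass:F}, \ref{ass:xi}, \ref{ass:ind} and \ref{ass:id}, for any given $i$:
\begin{enumerate}
\item[(a)] $\|\wh\lambda_i-H^{-1}\lambda_i^{\OLS}\|+\av{\wh\Lambda-\Lambda^{\OLS}H'^{-1}}=O_p(\eps)$, so the three estimators differ by $O_p(\eps)$;
\item[(b)] $\min(n,\sqrt T)\,\{\|\wh\lambda_i-\lambda_i^H\|+\av{\wh\Lambda-\Lambda^H}\}=O_p(1)$, and the same holds with $\Lambda$ in place of $\Lambda^H$ if $\Lambda'\Lambda$ is diagonal;
\item[(c)] if $\sqrt T/n\to0$, then $\sqrt T\eps\to0$ and
\[
\sqrt T(\wh\lambda_i-\lambda_i^H)\dto\cN(0,\mathcal V_i),\qquad \mathcal V_i=\lim_{T\to\infty}\frac1T\sum_{t,s=1}^T\E[\xi_{it}\xi_{is}]\,\E[F_tF_s'],
\]
where $\mathcal V_i=\sigma_i^2I_r$ if $\xi_{it}$ is serially uncorrelated.
\end{enumerate}
\end{prop}

\begin{prop}[\textsc{Factors}]\label{prop:F}
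Let $\wh F$ be the EM or the QML estimator. Under Assumptions \ref{ass:F}, \ref{ass:xi}, \ref{ass:ind} and \ref{ass:id}:
\begin{enumerate}
\item[(a)] $\av{\wh F-F^{\WLS}H}=O_p(\eps)$ and $\min(\sqrt n,T)\,\av{\wh F-F^H}=O_p(1)$.
\end{enumerate}
If Assumption \ref{ass:pair} also holds, then for any given $t$:
\begin{enumerate}
\item[(b)] $\|\wh F_t-H'F_t^{\WLS}\|=O_p(\eps)$ and $\min(\sqrt n,T)\,\|\wh F_t-F_t^H\|=O_p(1)$;
\item[(c)] if $\sqrt n/T\to0$, then $\sqrt n\,\eps\to0$ and
\[
\sqrt n(\wh F_t-F_t^H)\dto\cN(0,\mathcal W),\qquad\mathcal W=\Sigma_{\Lambda\Sigma\Lambda}^{-1}\Phi\,\Sigma_{\Lambda\Sigma\Lambda}^{-1},
\]
where $\mathcal W=\Sigma_{\Lambda\Sigma\Lambda}^{-1}$ if the $\xi_{it}$ are cross-sectionally uncorrelated.
\end{enumerate}
\end{prop}

\begin{rem}
The covariance matrices are those of BL. Their rates are $\min(n/\log^{2/\delta_v}T,\sqrt T)$ and $\min(\sqrt n,T/\sqrt{\log n})$, where $\delta_v$ is a tail exponent, and their conditions for normality carry the same logarithms. We avoid the logarithms because we never bound $\max_i|\wh\sigma_i^2-\sigma_i^2|$ or $\max_t\|F_t\|$. Proposition \ref{prop:L}(b) contains their Proposition 2(a) with its original centering. By \eqref{eq:H}, their centering is also valid in Proposition \ref{prop:F} when $n/T\to0$.
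\end{rem}

\section{Efficiency and comparison with PC analysis}\label{sec:eff}

Let $F^{\mathrm{LS}}=X\Lambda(\Lambda'\Lambda)^{-1}$. Write $\mathcal W^{\mathrm{PC}}$ for the limit of $n\operatorname{Var}(F_t^{\mathrm{LS}}-F_t)$, which we assume to exist.

\begin{prop}[\textsc{Efficiency}]\label{prop:E}
Under Assumptions \ref{ass:F}--\ref{ass:id}:
\begin{enumerate}
\item[(a)] if $\sqrt T/n\to0$, the EM and PC loadings have the same asymptotic covariance;
\item[(b)] if $\sqrt n/T\to0$, then $\sqrt n(\wt F_t-F_t^H)=\sqrt n(F_t^{\mathrm{LS}}-F_t)+o_p(1)$. If also $n^{-1}\sum_{i\ne j}|\E\xi_{it}\xi_{jt}|\to0$, then
\[
\mathcal W^{\mathrm{PC}}-\mathcal W=\lim_{n\to\infty}\frac1n\sum_{i=1}^n\sigma_i^2g_ig_i',\qquad g_i=\big(\Sigma_\Lambda^{-1}-\sigma_i^{-2}\Sigma_{\Lambda\Sigma\Lambda}^{-1}\big)\lambda_i .
\]
\end{enumerate}
\end{prop}

The difference is positive semidefinite. It cannot always be positive definite, since it vanishes when all the $\sigma_i^2$ are equal.

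\section{Concluding remarks}\label{sec:conc}

The first-order behaviour of the EM estimator follows from two regressions. The factor dynamics enter only through a bounded banded matrix, and the likelihood is needed only to show that the QML estimator is consistent. We have not treated the auxiliary results of BL on consistency under fewer moments, on the limit laws of the common component and the remaining parameters, or on other starting values.

\appendix
\numberwithin{equation}{section}

\section*{Notation for the proofs}

We write $a\lesssim b$ if $a\le cb$ with probability tending to one, for some $c=O_p(1)$. When $a$ and $b$ are indexed by $i$, \emph{the same $c$ serves all the indices considered}.

One norm handles both averages over time and a given date $t_0$. For a matrix $M$ with $T$ rows $M_t'$, let
\[
|M|^2=\sum_{t=1}^T\pi_t\|M_t\|^2,\qquad
\pi_t=\begin{cases}T^{-1}+2^{-|t-t_0|}&\text{if Assumption \ref{ass:pair} is in force,}\\ T^{-1}&\text{otherwise.}\end{cases}
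\]
Then $\sum_t\pi_t\le4$, $\pi_{t\pm1}\le2\pi_t$ and $\av M\le|M|\le\sqrt2\|M\|_F$. In the first case also $\|M_{t_0}\|\le|M|$.

For $\kappa\in\{0,1\}$ put
\[
U_\kappa=\Xi\Sigma^{-\kappa}\Lambda/n,\qquad K_\kappa=(\Lambda'\Sigma^{-\kappa}\Lambda/n)^{-1}=O(1),\qquad F^{[\kappa]}=F+U_\kappa K_\kappa ,
\]
so that $F^{[0]}=F^{\mathrm{LS}}$ and $F^{[1]}=F^{\WLS}$. Finally, let
\[
\theta=\|\Xi\|/\sqrt{nT},\qquad z_i=\big(\xi_i'F/T,\ \av{\xi_i}^2-\sigma_i^2\big)'\in\mathbb R^{r+1}.
\]

\section{Proof of main results}

\subsection{Proof of Propositions \ref{prop:L} and \ref{prop:F}}

\emph{Expansions.} For PC and QML, the $O_p(\eps)$ bounds are Lemma \ref{lem:fix}. For EM we show by induction on $k\ge-1$ that
\begin{equation}\label{eq:ind}
|F^{(k)}H^{-1}-F^{[\kappa]}|=O_p(\eps),\qquad\|\cP^{(k)}\|=O_p(n^{-1}),
\end{equation}
with $\kappa=0$ for $k=-1$ and $\kappa=1$ afterwards. The case $k=-1$ is Lemma \ref{lem:fix}.

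Assume \eqref{eq:ind} for $k-1$. Change basis with $H$ and apply Lemma \ref{lem:step} to $\wh F=F^{(k-1)}H^{-1}$, with weights $1/\wh\sigma_i^2$. Parts (i) and (iii) give Proposition \ref{prop:L}(a) for $\Lambda^{(k)}$. Part (ii) gives $\|G^{-1}\|=O_p(n^{-1})$ and
\[
|F^+-F^{[1]}|\le|(\wh F-F^{[1]})(I_r-J)|+O_p(\eps)=O_p(\eps).
\]
To see the last equality, note that $J=I_r$ with probability tending to one when $n\le T^2$. When $n>T^2$, we have instead $J=O_p(1)$ and $|\wh F-F^{[1]}|=O_p(\eps+n^{-1/2})=O_p(\eps)$.

By the induction hypothesis and Lemma \ref{lem:mom}(i), $S_{00}$ and $S_{11}$ converge in probability to $I_r$, and $S_{01}$ to $A$. Hence $A^{(k)}\to A$ and $\Gamma^{v(k)}\to I_r-AA'=\Gamma^v$, so $\|Q\|=O_p(1)$ by \eqref{eq:Q}. The initial mean $m$ is zero or a linear combination, with $O_p(1)$ coefficients, of the previous $m$ and $F_1^{(k-1)}$. Since $\sqrt{\pi_1}\|F_1^{(k-1)}\|\le|F^{(k-1)}|=O_p(1)$, the quantity $\sqrt{\pi_1}\|m\|$ remains $O_p(1)$ along the induction, and so does $|q|$. Lemma \ref{lem:E} now gives \eqref{eq:ind} for $k$.

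The stopping index takes finitely many values, so the bounds hold at that index too.

\emph{Rates and limit laws.} We have
\[
\lambda_i^{\OLS}-\lambda_i=(F'F/T)^{-1}F'\xi_i/T,\qquad F^{\WLS}-F=U_1K_1 .
\]
By Lemma \ref{lem:mom}, the first difference is $O_p(T^{-1/2})$, both for given $i$ and in mean square over $i$. The second is $O_p(n^{-1/2})$ in the norm $|\cdot|$. The rates follow from $\eps\le3(n^{-1}+T^{-1/2})$ and $\eps\le2(n^{-1/2}+T^{-1})$, and the version centered at $\Lambda$ follows from \eqref{eq:H}. The limit laws follow from Lemma \ref{lem:mom}(i), Assumption \ref{ass:xi}(e), $H\to I_r$ and Slutsky's theorem. \qed

\subsection{Proof of Proposition \ref{prop:E}}
Part (a) is in Proposition \ref{prop:L}(c), and the expansion in (b) follows from Lemma \ref{lem:fix}. Under the sparsity condition, the terms with $i\ne j$ contribute $o(1)$ to both covariance matrices. Hence $\mathcal W=\Sigma_{\Lambda\Sigma\Lambda}^{-1}$ and $\mathcal W^{\mathrm{PC}}=\lim n^{-1}\sum_i\sigma_i^2\Sigma_\Lambda^{-1}\lambda_i\lambda_i'\Sigma_\Lambda^{-1}$. Expanding $n^{-1}\sum_i\sigma_i^2g_ig_i'$ gives the limit $\mathcal W^{\mathrm{PC}}-2\mathcal W+\mathcal W$. \qed

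\section{General lemmas}

Assumptions \ref{ass:F}, \ref{ass:xi}, \ref{ass:ind} and \ref{ass:id} hold throughout.

\begin{lem}\label{lem:cum}
Fix $k\ge2$, and let $y^1_t,\dots,y^k_t$ be polynomials in $(F_t,\xi_{it})$ with bounded degrees and coefficients. Then, uniformly in $i$ and $t_1$,
\[
\sum_{t_2,\dots,t_k}|\cum(y^1_{t_1},\dots,y^k_{t_k})|\le C .
\]
Under Assumption \ref{ass:pair} the same holds for polynomials in $(F_t,\xi_{it},\xi_{jt})$, uniformly in $i,j,t_1$.
\end{lem}

\begin{proof}
Let $Y$ and $Y'$ be monomials of bounded degree in the variables dated at most $s$ and at least $s+g$, respectively. We claim that $|\Cov(Y,Y')|\le C_p(1+g)^{-p}$ for every $p$. For monomials in $\xi$, this follows from Davydov's inequality \cite{Dav}, $|\Cov(Y,Y')|\le C\alpha(g)^{1/2}\|Y\|_{L^4}\|Y'\|_{L^4}$. For monomials in $F$, replace each $F_u$ in $Y'$ by $F_u-A^{u-s}F_s$. The result is independent of $Y$, and its $L^2$ distance from $Y'$ decays geometrically in $g$. The general case follows because moments factor over $F$ and $\xi$.

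Now order $t_1,\dots,t_k$ and split them at their largest gap $g$. The cumulant is a polynomial in product moments, and it would vanish if these moments factored across the gap. It is therefore at most $C_p(1+g)^{-p}$. For given $t_1$, at most $(2kg+1)^{k-1}$ tuples have largest gap $g$. Take $p=k+1$ and sum over $g$.
\end{proof}

\begin{lem}\label{lem:mom}
Let $U$ be $U_0$ or $U_1$. Let $Z$ have rows $(L_iz_i)'$, where the $L_i$ are bounded nonrandom $r\times(r+1)$ matrices. Then:
\begin{enumerate}
\item[(i)] $\E\|z_i\|^p\le C_pT^{-p/2}$ for every $p\ge1$; $\ T^{-1/2}F'\xi_i\dto\cN(0,\mathcal V_i)$; and $T^{-1}\sum_tF_tF_{t-h}'=A^h+O_p(T^{-1/2})$ for $h=0,1$;
\item[(ii)] $\theta^2=O_p(T^{-1}+n^{-1/2})$;
\item[(iii)] $|U|=O_p(n^{-1/2})$, $\ \|F'U\|/T=O_p(\eps)$, and $\E\|U'\xi_i/T\|^2\le C\eps^2$;
\item[(iv)] $|\Xi Z/n|=O_p(\eps)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By Lemma \ref{lem:cum}, every cumulant of a sum of $T$ centered polynomials is $O(T)$. Its moment of even order $p$ is thus $O(T^{p/2})$, which gives the first claim and the case $h=0$. For $h=1$, add that the terms $v_tF_{t-1}'$ are uncorrelated with mean zero. The cumulants of order $k\ge3$ of $T^{-1/2}F'\xi_i$ are $O(T^{1-k/2})$ and its covariance converges to $\mathcal V_i$, so the method of moments gives the normal limit.

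(ii) The entries of $\E\,\Xi\Xi'$ are at most $Cn\rho^{|t-s|}$ in absolute value, so its norm is $O(n)$. The second sum in Assumption \ref{ass:xi}(d) gives $\E\|\Xi\Xi'-\E\,\Xi\Xi'\|_F^2\le CnT^2$. Hence $\|\Xi\|^2=O_p(n+T\sqrt n)$.

(iii) Assumptions \ref{ass:xi}(b) and \ref{ass:ind} give $\E\|U_t\|^2\le C/n$ and $\E\|F'U/T\|^2\le C/(nT)$. The vector $U'\xi_i/T=(nT)^{-1}\sum_{j,t}\sigma_j^{-2\kappa}\lambda_j\xi_{jt}\xi_{it}$ has mean $O(1/n)$ by Assumption \ref{ass:xi}(b). Its variance is $O(1/(nT))$ by the first sum in Assumption \ref{ass:xi}(d).

(iv) Without Assumption \ref{ass:pair}, $|\Xi Z/n|\le\theta\av Z=O_p(T^{-1}+n^{-1/4}T^{-1/2})$. With it, write an entry in row $t$ as $(nT)^{-1}\sum_{i,s}\xi_{it}y_{is}$, where $y_{is}$ is a centered polynomial in $(F_s,\xi_{is})$. Then
\[
\E[\xi_{it}\xi_{jt}\,y_{is}\,y_{ju}]=\E[\xi_{it}\xi_{jt}]\cum(y_{is},y_{ju})+\cum(\xi_{it}\xi_{jt},\,y_{is},\,y_{ju}).
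\]
By Lemma \ref{lem:cum}, the sum over $s,u$ is at most $C(M_{ij}T+1)$. The entry therefore has second moment at most $C\{(nT)^{-1}+T^{-2}\}\le C\eps^2$, uniformly in $t$.
\end{proof}

\section{Lemmas necessary for proving Propositions \ref{prop:L} and \ref{prop:F}}

\begin{lem}[\textsc{The smoother}]\label{lem:E}
In \eqref{eq:smooth}, let $\|G^{-1}\|=O_p(n^{-1})$ and $\|Q\|+|q|=O_p(1)$. Then $\|\cP\|=O_p(n^{-1})$ and
\[
|\wh F-F^+|\lesssim n^{-1}(1+|\wh F|)\lesssim n^{-1}(1+|F^+|).
\]
\end{lem}

\begin{proof}
Since $Q$ is positive definite, $\|\cP\|\le\|G^{-1}\|$. Next, $\wh F-F^+=(I_T\otimes G^{-1})(q-Q\wh F)$. As $Q$ is block tridiagonal and $\pi_{t\pm1}\le2\pi_t$, we have $|Q\wh F|\le4\|Q\|\,|\wh F|$. This gives the first inequality, which in turn implies $|\wh F|\lesssim1+|F^+|$.
\end{proof}

In the next lemma, $[s]$ denotes the point of $[\ul c,\overline c]$ closest to $s$.

\begin{lem}[\textsc{One iteration}]\label{lem:step}
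Let $\wh F=F+D$ with $\av D=o_p(1)$, and let $P$ be positive semidefinite with $\|P\|=O_p(n^{-1})$. Define $\wh\lambda_i$ and $\wh\sigma_i^2$ by \eqref{eq:M}. Define $G$ and $F^+$ by \eqref{eq:wls}, using $\wh\Lambda$ and one of three systems of weights: $\wh w_i=1$, in which case $\kappa=0$; or $\wh w_i=1/\wh\sigma_i^2$ or $\wh w_i=1/[\wh\sigma_i^2]$, in which cases $\kappa=1$. Put
\[
d_i=\eps+\av D^2+\|F'D\|/T+\|D'\xi_i\|/T+\|z_i\|^2,\qquad d^2=n^{-1}\textstyle\sum_id_i^2 .
\]
\begin{enumerate}
\item[(i)] $\|\wh\lambda_i-\lambda_i^{\OLS}\|\lesssim d_i$ for $i=1,\dots,n$.
\item[(ii)] $\|G^{-1}\|=O_p(n^{-1})$, and there is an $r\times r$ matrix $J=O_p(1)$ such that
\[
|F^+-\wh F-(F^{[\kappa]}-\wh F)J|\lesssim d .
\]
If $n\le T^2$, then $J=I_r$ with probability tending to one. For the first and third systems of weights, $J^{-1}=O_p(1)$.
\item[(iii)] Let $R$ be $\wh F-F^{[0]}$ or $\wh F-F^{[1]}$. Then
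\[
d\lesssim\eps+\|F'D\|/T+(\theta+\av R)\av R .
\]
If $\av R=O_p(\eps)$, then $d=O_p(\eps)$, and $d_i=O_p(\eps)$ for any given $i$.
\end{enumerate}
\end{lem}

\begin{proof}
(iii) Write $D=UK+R$ and use Lemma \ref{lem:mom}. We have $\av D^2\lesssim n^{-1}+\av R^2$ and $\|F'D\|/T\lesssim\eps+\av R$. The terms $\|U'\xi_i\|/T$ and $\|z_i\|^2$ are $O_p(\eps)$, for given $i$ and in root mean square. Finally, $\|R'\xi_i\|/T\le\av R\av{\xi_i}$, while its root mean square is at most $n^{-1/2}\|\Xi'R\|_F/T\le\theta\av R$. This proves (iii). Since $\av R=o_p(1)$, it also shows that $d=o_p(1)$.

(i) Substituting $x_i=\wh F\lambda_i-D\lambda_i+\xi_i$ in \eqref{eq:M} gives
\[
\wh\lambda_i-\lambda_i=(\wh F'\wh F/T+P)^{-1}\{F'\xi_i/T+D'\xi_i/T-(\wh F'D/T+P)\lambda_i\}.
\]
The inverse differs from $I_r$ by $O_p(T^{-1/2}+\av D+n^{-1})$, and $(T^{-1/2}+\av D+n^{-1})\|z_i\|\lesssim d_i$. Therefore
\begin{equation}\label{eq:lam}
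\|\wh\lambda_i-\lambda_i-F'\xi_i/T\|\lesssim d_i .
\end{equation}
The same bound holds for $\lambda_i^{\OLS}$, which is the case $D=0$, $P=0$. This proves (i).

(ii) \emph{The weighted loadings.} Call $i$ \emph{regular} if $\|z_i\|\le T^{-1/4}$. Over the regular series, $\av{\xi_i}$ is bounded, so $\max d_i=o_p(1)$. The residual $e_i=x_i-\wh F\wh\lambda_i$ equals $\xi_i-\delta_i$, where $\delta_i=D\lambda_i+\wh F(\wh\lambda_i-\lambda_i)$. By \eqref{eq:lam}, over the regular series,
\[
|\wh\sigma_i^2-\av{\xi_i}^2|\le2|\xi_i'\delta_i|/T+\av{\delta_i}^2+\wh\lambda_i'P\wh\lambda_i\lesssim d_i+(\|z_i\|+d_i)^2\lesssim d_i .
\]
Thus $(\wh\lambda_i'-\lambda_i',\ \wh\sigma_i^2-\sigma_i^2)'$ equals $z_i$ up to an error $\lesssim d_i$, and is uniformly $o_p(1)$. In particular, with probability tending to one, $[\wh\sigma_i^2]=\wh\sigma_i^2$ for every regular $i$.

Let $B$ have rows $b_i'$, where $b_i=\wh w_i\wh\lambda_i$ for regular $i$ and $b_i=0$ otherwise. Let $L_i$ be the Jacobian of $(\lambda,s)\mapsto s^{-\kappa}\lambda$ at $(\lambda_i,\sigma_i^2)$. Taylor's formula gives $\|b_i-\sigma_i^{-2\kappa}\lambda_i-L_iz_i\|\lesssim d_i$ over the regular series. For the others, the left side is at most $C(1+\|z_i\|)\le2CT\|z_i\|^4$, whose root mean square is $O_p(T^{-1})$. Hence, with $Z$ as in Lemma \ref{lem:mom},
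\[
B=\Sigma^{-\kappa}\Lambda+Z+R_B,\qquad\av Z=O_p(T^{-1/2}),\qquad\av{R_B}\lesssim d .
\]

\emph{WLS on the regular series.} Put $G^\circ=\wh\Lambda'B$ and $F^\circ=XB(G^\circ)^{-1}$. Both $\av{\wh\Lambda-\Lambda}$ and $\av{B-\Sigma^{-\kappa}\Lambda}$ are $\lesssim T^{-1/2}+d$, so $\|n(G^\circ)^{-1}-K_\kappa\|\lesssim T^{-1/2}+d$. Moreover,
\begin{equation}\label{eq:key}
F^\circ-F=\big\{U_\kappa+\Xi Z/n+\Xi R_B/n-F(\wh\Lambda-\Lambda)'B/n\big\}\,n(G^\circ)^{-1}.
\end{equation}
The second term in braces is $O_p(\eps)$ by Lemma \ref{lem:mom}(iv). By Cauchy--Schwarz, the third has norm at most $(n^{-1}\sum_{i,t}\pi_t\xi_{it}^2)^{1/2}\av{R_B}\lesssim d$. For the fourth, $|F|=O_p(1)$, and \eqref{eq:lam} gives
\begin{equation}\label{eq:cross}
\|(\wh\Lambda-\Lambda)'B/n\|\lesssim\|F'U_\kappa\|/T+d+(T^{-1/2}+d)^2\lesssim d .
\end{equation}
Since $|U_\kappa|(T^{-1/2}+d)\lesssim d$, we conclude that $|F^\circ-F^{[\kappa]}|\lesssim d$.

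\emph{The other series.} As $G-G^\circ$ is positive semidefinite, $\|G^{-1}\|=O_p(n^{-1})$ and $J=G^\circ G^{-1}=O_p(1)$. If the weights are bounded, then $\|G\|=O_p(n)$, so $J^{-1}=O_p(1)$. Splitting the sum in $F^+-\wh F=\sum_i\wh w_ie_i\wh\lambda_i'G^{-1}$ gives
\[
F^+-\wh F=(F^\circ-\wh F)J+\sum_{i\text{ not regular}}\wh w_ie_i\wh\lambda_i'G^{-1}.
\]
We have $\|\wh W^{1/2}\wh\Lambda G^{-1}\|^2=\|G^{-1}\|$. Also $\av{e_i}^2\le\wh\sigma_i^2\le\av{x_i}^2$, so $\wh w_i\av{e_i}^2\le C(1+\av{x_i}^2)$ for all three systems of weights. The squared Frobenius norm of the last sum is therefore at most
\[
CT\,\|G^{-1}\|\sum_{i\text{ not regular}}(1+\av{x_i}^2).
\]
By Lemma \ref{lem:mom}(i) with $p=24$, a series fails to be regular with probability at most $CT^{-6}$. By Cauchy--Schwarz, the sum in this bound has mean $O(nT^{-3})$, so the bound is $O_p(T^{-2})$. This proves the inequality in (ii). If $n\le T^2$, all series are regular with probability at least $1-CT^{-4}$, and then $J=I_r$.
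\end{proof}

\begin{lem}[\textsc{Fixed points}]\label{lem:fix}
Let $(\bar F,\bar\Lambda)$ be the PC estimator, with $\kappa=0$, or the QML estimator, with $\kappa=1$. Then, for any given $i$,
\[
|\bar FH^{-1}-F^{[\kappa]}|+\av{\bar\Lambda H'-\Lambda^{\OLS}}+\|H\bar\lambda_i-\lambda_i^{\OLS}\|=O_p(\eps).
\]
\end{lem}

\begin{proof}
\emph{Consistency.} For PC, let $(F^*,\Lambda^*)=(\wt F,\wt\Lambda)$ and $w_i^*=1$. For QML, let $(F^*,\Lambda^*)$ be the smoothed factors and loadings before normalization, and let $w_i^*$ be the inverse estimated variances. Let $\Delta=F^*\Lambda^{*\prime}-F\Lambda'$, with columns $\Delta_i$. We claim that
\begin{equation}\label{eq:basic}
\sum_iw_i^*\big(\|\xi_i-\Delta_i\|^2-\|\xi_i\|^2\big)\le O_p(T\log n),\qquad\av{F^*}=O_p(1).
\end{equation}
For PC this holds by definition. For QML, integrating out the Gaussian path gives, up to a constant,
\[
-2\ell=T\sum_i\log\ul\sigma_i^2+\log\det\{I+Q^{-1}(I_T\otimes G)\}+\min_f\Big\{\sum_i\|x_i-f\ul\lambda_i\|^2/\ul\sigma_i^2+f'Qf\Big\}.
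\]
The minimum is attained at the smoothed path, and the log determinant is nonnegative. Both $\|Q\|$ and $\|Q^{-1}\|$ are bounded over the compact parameter set, uniformly in $T$.

Compare the maximum with the point that has the true loadings, variances $[\av{\xi_i}^2]$ and the same $Q$, and take $f=F$. At that point the log determinant is $O(T\log n)$ and $f'Qf=O_p(T)$. Since $[\av{\xi_i}^2]$ minimizes $s\mapsto T\log s+\|\xi_i\|^2/s$ on $[\ul c,\overline c]$, the first claim follows. Next compare the maximum with the point obtained by doubling $\Lambda^*$, and take $f=F^*/2$. The log determinant increases by at most $rT\log4$, and the term $f'Qf$ is divided by four. Its value at the maximum is thus at most $\frac43rT\log4$, which gives the second claim.

Since $\Delta$ has rank at most $2r$, we have $|\sum_iw_i^*\xi_i'\Delta_i|\le C\|\Xi\|\,\|\Delta\|_F$. So \eqref{eq:basic} gives
\[
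\|\Delta\|_F^2/(nT)=O_p(\theta^2+n^{-1}\log n)=o_p(1).
\]

\emph{Contraction.} Let $N=(F'F)^{-1}F'F^*=O_p(1)$ and $\wh\Lambda=\Lambda^*N'=\Lambda+\Delta'F(F'F)^{-1}$. Then $\av{\wh\Lambda-\Lambda}=o_p(1)$, so $\wh\Lambda$ has rank $r$ and $N$ is invertible with probability tending to one. Put $\wh F=F^*N^{-1}=F+D$. By the choice of $N$, $F'D=0$. From $D\wh\Lambda'=\Delta-F(\wh\Lambda-\Lambda)'$ we get $\av D=o_p(1)$.

For PC, the normal equations say that \eqref{eq:M} holds with $P=0$, and that $F^+=\wh F$ with unit weights. For QML, the EM inequality \cite{DLR} says that any increase in the expected complete-data log-likelihood increases $\ell$. A maximizer of $\ell$ is therefore reproduced by the M-step restricted to the parameter set. That is, \eqref{eq:M} holds for the loadings and $w_i^*=1/[\wh\sigma_i^2]$. In the new basis $\|Q\|=O_p(1)$ because $N=O_p(1)$. Also $q=0$, and $G-\wh\Lambda'\wh\Lambda/\overline c$ is positive semidefinite. Lemma \ref{lem:E} thus applies.

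In both cases, then, $\|P\|=O_p(n^{-1})$ and $|F^+-\wh F|\lesssim n^{-1}(1+|\wh F|)$. Let $R=\wh F-F^{[\kappa]}$. By Lemma \ref{lem:step}(ii) and (iii), with $J^{-1}=O_p(1)$ and $F'D=0$,
\[
|R|\lesssim n^{-1}(1+|R|)+d\lesssim\eps+(n^{-1}+\theta+\av R)\,|R| .
\]
The factor multiplying $|R|$ is $o_p(1)$, so $|R|=O_p(\eps)$. Lemma \ref{lem:step}(i) and (iii) then show that $\wh\Lambda-\Lambda^{\OLS}$ is $O_p(\eps)$, in the norm $\av\cdot$ and in any given row.

\emph{Normalization.} We have $\wh F'\wh F/T-F'F/T=D'D/T=O_p(\eps)$. As in \eqref{eq:cross}, $(\wh\Lambda-\Lambda)'\Lambda/n=F'U_0/T+O_p(\eps)=O_p(\eps)$, and $\av{\wh\Lambda-\Lambda}^2=O_p(\eps)$. Hence $\wh\Lambda'\wh\Lambda/n-\Lambda'\Lambda/n=O_p(\eps)$. By smoothness,
\[
\wh H=h(\wh F'\wh F/T,\ \wh\Lambda'\wh\Lambda/n)=H+O_p(\eps).
\]
The normalized pair $(\bar F,\bar\Lambda)$ equals $(\wh F\wh H,\wh\Lambda\wh H'^{-1})$ up to column signs. The signs agree with probability tending to one, because $\wh H^{-1}\wh\lambda_1\to\lambda_1$, whose entries are positive.
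\end{proof}

\section{Two counterexamples}

These examples justify the second and third amendments. They are not used in the proofs. Both have $r=1$, $\lambda_i=1$ and i.i.d.\ standard normal $F_t$.

\begin{exa}[\textsc{Centering}]\label{ex:center}
Let the $\xi_{it}$ be i.i.d.\ standard normal, so that $\mathcal V_i=\mathcal W=1$ and $H=(F'F/T)^{-1/2}$. For $n=T$, Proposition \ref{prop:L}(a) gives
\[
\sqrt T(\wh\lambda_i-\lambda_i)=T^{-1/2}\sum_t\{(F_t^2-1)/2+F_t\xi_{it}\}+o_p(1)\dto\cN(0,3/2).
\]
Likewise, $\sqrt n(\wh F_t-F_t)=n^{-1/2}\sum_i\xi_{it}+\sqrt T(H-1)F_t+o_p(1)$ has a limit law with variance $3/2$. For $n=T^2$, the error $\wh F_t-F_t=(H-1)F_t+O_p(T^{-1})$ has exact order $T^{-1/2}$. Thus Propositions 2(b), 3(a) and 3(b) of BL fail with population centering.
\end{exa}

\begin{exa}[\textsc{Mixing of single series}]\label{ex:mix}
Let $\gamma_{jt}$, and $\eta_{jt}$ for $t\ne1$, be independent standard normal variables, and let $\zeta$ be an independent random sign. Put $Y_j=\sum_{s=2}^{j+1}\eta_{js}^2-m_j$, where $m_j$ is the median of $\chi^2_j$, and set
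\[
\eta_{j1}=\zeta\operatorname{sign}(Y_j),\qquad\xi_{2j-1,t}=\gamma_{jt},\qquad\xi_{2j,t}=\gamma_{jt}+\eta_{jt}.
\]
Each series is independent over time, and at each date the pairs $(\gamma_{jt},\eta_{jt})$ are i.i.d.\ across $j$. All moments up to order four are the same as if the $\eta_{j1}$ were independent signs. Indeed, a monomial with an odd power of $\eta_{j1}$ has nonzero mean only if it contains two such indices $j$, each accompanied by a square $\eta_{js}^2$. So Assumption \ref{ass:xi} and the tail conditions of BL hold. Their linearity condition holds too, since $x_{2j,t}-x_{2j-1,t}=\eta_{jt}$ is independent of the factors and of the odd series, which are jointly Gaussian.

Take $n=T$. Our proof without Assumption \ref{ass:pair} gives $d=O_p(T^{-3/4})$ at every iteration. Repeat the last iteration with $\pi_t=T^{-1}+2^{-|t-1|}$. Keep the term $\Xi Z/n$ in \eqref{eq:key}, which is the only one whose bound uses Assumption \ref{ass:pair}. This yields
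\[
\wh F_1-HF_1^{\WLS}=\frac{K_1}n\sum_i\xi_{i1}\Big\{\frac{F'\xi_i}{T\sigma_i^2}-\frac{\av{\xi_i}^2-\sigma_i^2}{\sigma_i^4}\Big\}+O_p(T^{-3/4}).
\]
Given $F$ and $\zeta$, the pairs of series are independent. The average therefore equals its conditional mean up to $O_p(T^{-1})$. That mean is $-\zeta(4T^2)^{-1}\sum_{j\le T/2}\E|Y_j|+O_p(T^{-1})$, and $\E|Y_j|\sim2\sqrt{j/\pi}$. Hence $\sqrt n(\wh F_1-HF_1^{\WLS})\to-c\,\zeta$ in probability for some $c>0$. The smoother is not equivalent to WLS at $t=1$, and the limit law of $\sqrt n(\wh F_1-F_1^H)$ is a mixture of two normal laws with different means.
\end{exa}

\end{document}
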